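\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Link lines for writing portable software}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scientific programs collect libraries as they grow, and sooner or later the libraries call one another in circles. Somebody then adds \texttt{-l} options until the program links on the machine at hand. On the next machine it may fail again. I show how you can compute a link line that works on every platform whose $n$ libraries obey a declared dependency graph and a bound on the depth of references. Such lines correspond exactly to the feedback sets of an explicit digraph. A deterministic polynomial-time procedure finds one in which every library, simultaneously, is named at most $O(\log n\log\log n)$ times as often as it must be. A factor $\Omega(\log n)$ is unavoidable, and repeating a fixed list can lose a factor $\Omega(n)$. The procedure also lowers the diameter slack of directed path covers from $O(\log^6 n)$ to $O(\log^2 n\log\log n)$, with only $O(\log n)$ copies of each vertex.
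\end{abstract}

\section{Introduction}

Suppose you have packaged your analysis program with the \texttt{autotools}, following Kr\"uger's recipe \cite{krueger}. You have written down by hand which libraries to link, and in which order. The command
\begin{verbatim}
user> make distcheck
\end{verbatim}
succeeds, so you send the package to a colleague. Her libraries were compiled with other options, and her build stops with an undefined symbol. Your test covered only your own machine.

The cause is that a traditional linker reads its command line once, from left to right. If static libraries depend on one another cyclically, some must be named several times. Present tools handle this by rules of thumb. \texttt{libtool} removes duplicates by default and has an option to keep them \cite{libtool}. CMake repeats a whole strongly connected component at least twice, and lets you raise that number \cite{cmake}.

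I will replace the hand-written line by one that comes with a proof. Theorem~\ref{thm:exact} describes all lines that work on every admissible platform. Theorem~\ref{thm:main}, the main result, constructs one that is nearly optimal for each library at once. Theorem~\ref{thm:groups} carries the method over to path covers.

\section{Example}

Your project has five libraries. Four form a ring,
\[
\texttt{core}\to\texttt{io}\to\texttt{fmt}\to\texttt{mem}\to\texttt{core},
\]
where an arrow means ``may refer to''. The fifth, \texttt{log}, may refer to \texttt{core}, and \texttt{core} may refer to it. You want to allow for chains of references that make up to four library visits.

Listing all five libraries twice, in the same order, is not enough. If \texttt{core} precedes \texttt{log} in the list, the chain \texttt{log}, \texttt{core}, \texttt{log}, \texttt{core} needs a third round, and the other order fails in the same way. Three rounds have 15 entries. Eleven entries suffice:
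\begin{verbatim}
-lio -lfmt -lmem
-lcore -llog -lcore -llog -lcore
-lio -lfmt -lmem
\end{verbatim}

The difference grows with the project. Take a ring of $n-1$ libraries, attach \texttt{log} as before, and allow $n-1$ visits. Repeating any fixed list takes at least $n(n-1)/2$ entries. But a chain is too short to leave \texttt{core}, go round the ring and return. So you may write the other $n-2$ ring libraries, then $n$ entries alternating between \texttt{core} and \texttt{log}, then the $n-2$ libraries again. This makes $3n-4$ entries.

To find such lines in general, you first have to say what you promise about the libraries.

\section{\texttt{libs.dep} file}

The promise for the example can be written as follows. The file is only a notation for this paper.
\begin{verbatim}
core: io log
io:   fmt
fmt:  mem
mem:  core
log:  core
depth 4
\end{verbatim}

The first five lines define a digraph $G=(V,E)$ without loops, with one vertex for each of the $n$ libraries. The last line gives an integer $h\ge1$. Paths, walks and cycles are always directed, and a walk may repeat vertices.

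A \emph{platform} supplies a program and, for each library, an archive of object files called \emph{members}. I assume that each symbol in use has exactly one definition. One file \emph{refers} to another if it uses a symbol defined there. A member is \emph{needed} if a chain of references leads to it from the program. The \emph{trace} of the chain is the sequence of libraries containing its members, with consecutive repetitions merged. The platform is \emph{admissible} if
\begin{itemize}
\item every reference between different libraries follows an arc of $G$, and
\item every needed member is reached by a chain whose trace has at most $h$ entries.
\end{itemize}
The program itself may refer to any library.

A \emph{line} is a word over $V$. When the linker reads the letter $v$, it loads members of $v$ to which the program or a loaded member refers, until there are none left. Then it moves on. The link succeeds if all needed members get loaded. A line is \emph{safe} if the link succeeds on every admissible platform.

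\begin{lemma}\label{lem:walk}
A line is safe if and only if it contains, as a subsequence, every walk of $G$ with at most $h$ vertices.
\end{lemma}

\begin{proof}
Traces are walks. If the trace of a chain is a subsequence of the line, then by induction the members in its $i$th visit have been loaded once the $i$th matched letter has been processed. This proves sufficiency.

Conversely, given a walk $v_1,\dots,v_k$ with $k\le h$, put distinct members $x_i$ into the libraries $v_i$. Let the program refer only to $x_1$, let $x_i$ refer only to $x_{i+1}$ for $i<k$, and let $x_k$ refer to nothing. This platform is admissible. Since $v_{i+1}\ne v_i$, the member $x_{i+1}$ can only be loaded at a strictly later letter than $x_i$. A successful link therefore embeds the walk in the line.
\end{proof}

Words containing all \emph{simple paths} of a digraph are the node listings of Kennedy \cite{kennedy}; see also \cite{mt}. Their arc version describes non-adaptive shortest path algorithms. Eppstein \cite{eppstein} asked how well the shortest such word can be computed for a given graph, and Hu and Kozma \cite{hk} showed that both optimizing and checking these words are intractable. You will see that a depth bound behaves much better.

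\section{\texttt{LIBS} line}

The line goes into the variable \texttt{LIBS} of your \texttt{Makefile}. To see which lines you may put there, form a digraph $D$ on $V\times\{1,\dots,h\}$ with two kinds of arcs, for $1\le i<h$:
\[
\begin{array}{ll}
\text{\emph{call arcs}} & (u,i)\to(v,i+1)\quad\text{for each arc }u\to v\text{ of }G,\\
\text{\emph{back arcs}} & (v,i+1)\to(v,i)\quad\text{for each }v\in V.
\end{array}
\]
Neither kind forms a cycle by itself. Call a set $F$ of back arcs a \emph{cut} if $D-F$ is acyclic. Let $F_v$ be the part of $F$ in the column $\{v\}\times\{1,\dots,h\}$.

\begin{theorem}\label{thm:exact}
Every cut $F$ yields a safe line that names each $v$ exactly $1+|F_v|$ times. Every safe line that names each $v$ exactly $c(v)$ times yields a cut with $1+|F_v|\le c(v)$ for all $v$. In particular, the shortest safe line has $n+\min_F|F|$ entries.
\end{theorem}

\begin{proof}
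Given $F$, go through $D-F$ in topological order. At $(v,i)$, write the letter $v$ if $i=h$ or if the back arc from $(v,i+1)$ lies in $F$. Then $v$ is written $1+|F_v|$ times.

I claim that once $(v,i)$ has been processed, the word contains every walk with at most $i$ vertices that ends in $v$. Use induction along the order. If nothing is written at $(v,i)$, then $(v,i+1)$ came earlier, and its claim implies this one. If $v$ is written, the one-vertex walk is contained. Any longer walk ends in some arc $u\to v$. The node $(u,i-1)$ came earlier, so the walk without its last vertex was already contained, and the new letter completes it. The case $i=h$ shows that the line is safe.

Conversely, take a safe line. Let $T(v,i)$ be the length of the shortest prefix containing all walks with at most $i$ vertices that end in $v$. By minimality, the letter at position $T(v,i)$ is $v$. Clearly $T(v,i)\le T(v,i+1)$. For an arc $u\to v$, appending $v$ to the walks ending in $u$ shows that $T(u,i)<T(v,i+1)$.

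Let $F$ consist of the back arcs with $T(v,i)<T(v,i+1)$. Since $T(v,\cdot)$ takes at most $c(v)$ values, $|F_v|\le c(v)-1$. In $D-F$, the function $T$ increases strictly along call arcs and is constant along back arcs. Every cycle would contain a call arc, so there is none.
\end{proof}

Let $\tau(G)$ be the least size of a feedback vertex set, that is, a set meeting all cycles of $G$. Let $g(v)$ be the length of a shortest cycle through $v$, or $\infty$ if there is none. Put
\[
r(v)=\max\{1,\lceil h/g(v)\rceil\}.
\]

\begin{corollary}\label{cor:lower}
\textup{(a)} Every safe line has at least $n+(h-1)\tau(G)$ entries. For $h=2$ this bound is attained.

\textup{(b)} The least number of times that a safe line can name a given library $v$ is $r(v)$.
\end{corollary}

\begin{proof}
(a) Fix a cut $F$ and a level $i<h$. The vertices $v$ whose back arc $(v,i+1)\to(v,i)$ lies in $F$ meet every cycle of $G$. Otherwise, replacing each arc $u\to v$ of a missed cycle by $(u,i)\to(v,i+1)\to(v,i)$ gives a cycle in $D-F$. Now sum over $i$. For $h=2$, write a minimum feedback vertex set, then the other vertices in topological order, then the set again.

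(b) A walk that starts at $v$ and keeps going round a shortest cycle visits $v$ exactly $\lceil h/g(v)\rceil$ times in its first $h$ vertices. Also, $v$ alone is a walk. This gives the lower bound.

To attain it, divide column $v$ into $r(v)$ blocks of $g(v)$ consecutive levels, the last possibly shorter. Delete all back arcs of $D$ except those inside these blocks. A path of call arcs from column $v$ back to column $v$ rises by at least $g(v)$ levels, so it ends in a higher block. No cycle remains, and Theorem~\ref{thm:exact} applies.
\end{proof}

You can now use existing algorithms. Make a digraph whose vertices are the back arcs. Join $a$ to $b$ if zero or more call arcs lead from the head of $a$ to the tail of $b$. Its feedback vertex sets are exactly the cuts. Together with the case $h=2$, this shows that minimizing the number $k$ of repeated entries is equivalent to the directed feedback vertex set problem, with the same optimum value. Three known results on that problem therefore transfer:
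\begin{itemize}
\item $k$ can be approximated within $O(\log k\log\log k)$ in time polynomial in $n$ and $h$ \cite{seymour,enss};
\item a shortest line can be found in time $4^k k!\,(nh)^{O(1)}$ \cite{chen};
\item by the recent preprint \cite{openai}, approximating $k$ within any constant factor is NP-hard.
\end{itemize}
These results concern the total. They do not prevent the repetitions from piling up on one library, perhaps your largest. The next section does.

\section{Preparing the line for a build}\label{sec:build}

\begin{theorem}\label{thm:main}
For $n\ge3$, a deterministic procedure running in time polynomial in $n$ and $h$ finds a safe line that names every library $v$ at most
\[
O\Bigl(\log n+\frac{h}{g(v)}\,\log n\log\log n\Bigr)
\]
times. This is $O(\log n\log\log n)\cdot r(v)$ for all $v$ simultaneously.
\end{theorem}

By Corollary~\ref{cor:lower}(b), the same line is within $O(\log n\log\log n)$ of the cheapest safe line for every assignment of nonnegative costs to the libraries.

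The preparation has three steps. The first is the overlapping split used by Haeupler, Jiang and Saranurak \cite{hjs} and by Li \cite{li}. The second chooses the radius of the split, using Seymour's idea \cite{seymour} of comparing ball sizes on a doubly logarithmic scale. The third uses an exponential potential, in the manner of Raghavan \cite{raghavan}. The additional ingredient is that the second step works for \emph{arbitrary} vertex weights, with a radius bound independent of them. This lets the potential protect each library separately.

\subsection*{First step: splitting a set}

For later use, allow nonnegative arc lengths. In this section they all equal~1. Take $z\in U\subseteq V$ and $d>0$. Let $B_j$ be the set of vertices at distance at most $jd$ from $z$ in the induced subgraph $G[U]$. These are the \emph{out-balls}; the \emph{in-balls} use the distance to $z$ instead. For either kind, put
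\[
X_j=B_{j+1},\qquad Y_j=U\setminus B_j .
\]

\begin{lemma}\label{lem:split}
For out-balls, every walk of length at most $d$ in $G[U]$ consists of a walk in $Y_j$ followed by a walk in $X_j$. Either part may be empty. For in-balls, the same holds in the opposite order.
\end{lemma}

\begin{proof}
For out-balls, start the second part at the first vertex in $B_j$, if there is one. All later vertices are within distance $d$ of it, so they lie in $B_{j+1}$. For in-balls, reverse all arcs.
\end{proof}

\subsection*{Second step: choosing the radius}

Fix $0<\delta\le1/\ln n$ and define
\[
\varphi(N)=1+\delta\ln N,\quad L=\lceil\log_2(4\ln n)\rceil,\quad Q=\lceil174/\delta\rceil,\quad J=LQ .
\]
Then $1\le\varphi(N)\le2$ for $1\le N\le n$. Think of a set of size $N$ as charging $\varphi(N)$ to each of its elements. Replacing $U$ by $X_j$ and $Y_j$ changes the charge of $v\in U$ by
\[
\Delta_j(v)=\varphi(|X_j|)\,[v\in X_j]+\varphi(|Y_j|)\,[v\in Y_j]-\varphi(|U|),
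\]
where a bracket is 1 if its condition holds and 0 otherwise.

\begin{lemma}\label{lem:radius}
Let $\emptyset\ne B_0\subseteq\dots\subseteq B_J\subseteq U$, with $|U|=N\le n$ and $|B_J|\le 3N/4$. For any positive weights $\mu$ on $U$, there is an index $0\le j<J$ with
\[
S_j:=\sum_{v\in U}\mu(v)\bigl(e^{\Delta_j(v)}-1\bigr)\le0 .
\]
\end{lemma}

\begin{proof}
Put $\sigma_j=\ln(N/|B_j|)$, so that $\ln n\ge\sigma_0\ge\dots\ge\sigma_J>1/4$. Some $a\in\{0,Q,\dots,J-Q\}$ satisfies $\sigma_a\le2\sigma_{a+Q}$, since otherwise $\sigma_0>2^L/4\ge\ln n$. Set $s=\sigma_{a+Q}$ and $\theta=e^{-3s}$. Then $s>1/4$ and $\delta s\le1$. For $a\le j<a+Q$,
\[
|X_j|/N\le e^{-s},\qquad |B_j|/N\ge e^{-2s}\ge s\theta .
\]
Write $A_j=B_{j+1}\setminus B_j$. There are three kinds of vertices.
\begin{itemize}
\item For $v\in B_j$, we have $e^{\Delta_j(v)}=(|X_j|/N)^\delta\le e^{-\delta s}\le1-\delta s/2$.
\item For $v\in A_j$, we have $e^{\Delta_j(v)}\le e^{\varphi(|X_j|)}\le e^2$.
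\item For $v\in U\setminus B_{j+1}$, we have $e^{\Delta_j(v)}=(1-|B_j|/N)^\delta\le1-\delta s\theta$, because $\delta\le1$.
\end{itemize}
Hence
\[
S_j\le-\frac{\delta s}{2}\mu(B_j)+(e^2-1)\mu(A_j)-\delta s\theta\,\mu(U\setminus B_{j+1}).
\]
Let $f_j=\mu(B_j)+\theta\mu(U)$. Since $\theta\le1$ and $\delta s\le1$,
\[
\frac{\delta s}{4}f_j\le\frac{\delta s}{2}\mu(B_j)+\frac14\mu(A_j)+\delta s\theta\,\mu(U\setminus B_{j+1}).
\]
Add these inequalities and use $\mu(A_j)=f_{j+1}-f_j$ and $e^2-3/4<7$. You obtain
\[
S_j\le7(f_{j+1}-f_j)-\frac{\delta s}{4}f_j .
\]
If $S_j>0$ for all $a\le j<a+Q$, then, using $\ln(1+x)\ge x/(1+x)$,
\[
\frac{f_{a+Q}}{f_a}>\Bigl(1+\frac{\delta s}{28}\Bigr)^Q\ge e^{Q\delta s/29}\ge e^{6s}.
\]
But $f_{a+Q}/f_a\le(1+\theta)/\theta\le2e^{3s}<e^{6s}$, a contradiction.
\end{proof}

\subsection*{Third step: running the procedure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
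Take $\delta=1/\ln n$, $\kappa=2J+1$ and $R=\lceil\ln n\rceil$. Thus $\kappa=O(\log n\log\log n)$. Let $\gamma(v)$ be the largest power of two not exceeding $\max\{1,g(v)/\kappa\}$, with $\gamma(v)=\infty$ if $g(v)=\infty$. Let $t_0\ge1$ be the least power of two with $Rt_0\ge h$.

\emph{Tasks.} Keep an ordered list of tasks $(U,t)$, where $\emptyset\ne U\subseteq V$ and $t\le t_0$ is a power of two. The invariant is that every walk with at most $h$ vertices can be divided into consecutive pieces, one for each task in order. The piece for $(U,t)$ must be a possibly empty walk in $G[U]$ with at most $t$ vertices. Start with $R$ copies of $(V,t_0)$.

A task is \emph{finished} if $t=1$ or $|U|=1$. As long as some task $(U,t)$ is unfinished, apply one of two rules to it.
\begin{itemize}
\item \emph{Halve.} If $t>\gamma(v)$ for all $v\in U$, replace it by two copies of $(U,t/2)$.
\item \emph{Split.} Otherwise choose $z\in U$ with $t\le\gamma(z)$. Since $t\ge2$, this gives $g(z)\ge\kappa t>2Jt$. The out-ball and the in-ball of radius $Jt$ about $z$ in $G[U]$ therefore share only $z$. One of them has at most $(|U|+1)/2\le3|U|/4$ vertices. Use that direction, with $d=t$. Replace the task by $(X_j,t)$ and $(Y_j,t)$ in the order of Lemma~\ref{lem:split}, with $j<J$ chosen below.
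\end{itemize}
Both rules preserve the invariant and produce two nonempty sets. When all tasks are finished, write out each set $U$ once, in list order. Each piece then has at most one vertex, so the line is safe.

\emph{Potential.} Put $w_t(v)=\max\{1,t/\gamma(v)\}$ and define
\[
\ell(v)=\sum_{\text{tasks }(U,t):\ v\in U}\frac{w_t(v)}{w_{t_0}(v)}\,\varphi(|U|),
\qquad \Psi=\sum_{v\in V}e^{\ell(v)} .
\]
Initially $\ell(v)=2R$ and $\Psi=ne^{2R}$.

Halving changes no $\ell(v)$. Indeed, $t>\gamma(v)$ implies $t\ge2\gamma(v)$, and so $w_t(v)=2w_{t/2}(v)$.

Splitting changes $\ell(v)$ by $\alpha_v\Delta_j(v)$, where $\alpha_v=w_t(v)/w_{t_0}(v)\in(0,1]$. By convexity, $e^{\alpha x}-1\le\alpha(e^x-1)$ for $0\le\alpha\le1$ and all real $x$. So $\Psi$ increases by at most
\[
\sum_{v\in U}\alpha_ve^{\ell(v)}\bigl(e^{\Delta_j(v)}-1\bigr).
\]
Lemma~\ref{lem:radius}, with $\mu(v)=\alpha_ve^{\ell(v)}$, shows that some $j$ does not increase $\Psi$.

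To choose $j$, evaluate the $J$ candidate values of $\Psi$ and take the smallest. Exact arithmetic is unnecessary. Use enough digits that the $i$th split increases $\Psi$ by a factor of at most $1+1/(4i^2)$. The product of these factors is less than $e$. At all times, therefore,
\[
\ell(v)\le\ln\Psi\le1+\ln n+2R\le4R .
\]

\emph{Counting.} Every task containing $v$ contributes at least $1/w_{t_0}(v)$ to $\ell(v)$. So $v$ lies in at most $4R\,w_{t_0}(v)$ tasks. If $t_0=1$ or $g(v)=\infty$, this number is $4R$. Otherwise $Rt_0<2h$ and $\gamma(v)>g(v)/(2\kappa)$. In all cases the number of tasks containing $v$ is at most
\[
\max\{4R,\ 16\kappa h/g(v)\}.
\]
This is the claimed bound. Each rule lengthens the list by one task, so the bound also shows that the procedure stops after polynomially many steps. Each step needs only graph searches and arithmetic of polynomial precision.
\end{proof}

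\section{Roll out}

Before you ship a line, you can check it for all admissible platforms in one pass. Let $a(v)$ be the least number of vertices of a walk that ends in $v$ and is not contained in the prefix read so far. Initially $a(v)=1$. On reading the letter $v$, set
\[
a(v)\leftarrow1+\min_{u\to v}a(u),\qquad\text{with }\min\emptyset=\infty,
\]
and leave the other values alone. This is correct because a walk ending in $v$ is now contained exactly when the walk without its last vertex was contained before. By Lemma~\ref{lem:walk}, the line is safe if and only if finally $a(v)>h$ for all $v$.

You may also ask whether the factor in Theorem~\ref{thm:main} is necessary. A \emph{fractional} feedback vertex set assigns nonnegative weights to the vertices so that each cycle has weight at least 1. Let $\tau^*(G)$ be its least total weight. Seymour \cite{seymour} proved $\tau/\tau^*=O(\log n\log\log n)$.

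\begin{proposition}\label{prop:tight}
\textup{(a)} For arbitrarily large $n$, there are instances in which $r(v)=1$ for all $v$, but every safe line has $\Omega(n\log n)$ entries.

\textup{(b)} Every digraph $G$ with $n$ vertices and at least one cycle gives an instance with at most $2n^2$ libraries in which every safe line has at least $\frac{\tau(G)}{2\tau^*(G)}\sum_v r(v)$ entries.
\end{proposition}

\begin{proof}
(a) It suffices to have digraphs with $\tau\ge n/2$ and no cycle of length at most $h=\Omega(\log n)$. Then $r(v)=1$, and Corollary~\ref{cor:lower}(a) gives at least $hn/2$ entries. Such digraphs are well known; here is the usual argument by Erd\H{o}s's deletion method \cite{erdos}.

On $N$ vertices, choose each arc independently with probability $100/N$. Put $b=\lceil N/8\rceil$ and $h=\lfloor\frac12\log_{100}N\rfloor$. An acyclic set of $2b$ vertices contains two disjoint $b$-sets with no arc from the one to the other. The probability that such a pair exists is at most $4^Ne^{-100b^2/N}=o(1)$. The expected number of cycles of length at most $h$ is at most $\sum_{i\le h}100^i\le2\sqrt N$. For large $N$, some digraph therefore has no such pair and at most $4\sqrt N$ short cycles. Delete one vertex from each short cycle. There remain $n\ge N-4\sqrt N$ vertices, and every acyclic set has fewer than $2b\le n/2$ of them.

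(b) Let $x$ be an optimal fractional feedback vertex set; note that $1\le\tau^*\le n$. Replace each $v$ by a path of $\max\{1,\lceil nx_v\rceil\}$ vertices, with incoming arcs at its start and outgoing arcs at its end. This preserves $\tau$ and makes every cycle have length at least $n$. The new number $n'$ of vertices satisfies $n\le n'\le2n\tau^*$. With $h=n$, you get $\sum_v r(v)=n'$, while every safe line has at least $n'+(n-1)\tau\ge n\tau$ entries.
\end{proof}

So the factor relative to $r(v)$ is optimal up to $\log\log n$, even if you only count the total. Any asymptotic improvement of it would also improve Seymour's bound.

\section{Extending the linking task}

Some linkers accept a group of libraries and rescan it until nothing new is loaded:
\begin{verbatim}
--start-group -lcore -llog --end-group
\end{verbatim}
You might use this for libraries that are close to one another, and plain ordering for the rest. The same procedure finds such groups, even when the arcs have lengths. For a safe line with groups, take unit lengths and $d=h$ below.

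\begin{theorem}\label{thm:groups}
Let $G$ have $n\ge3$ vertices and nonnegative rational arc lengths. Let $d>0$ and $0<\varepsilon\le1$, and let $\beta$ assign positive integer weights to the vertices. In deterministic time polynomial in the input size and $1/\varepsilon$, you can find sets $U_1,\dots,U_q\subseteq V$ with these properties.
\begin{enumerate}
\item Each $G[U_i]$ has diameter $O(\varepsilon^{-1}\log n\log\log n)\cdot d$.
\item For each walk $v_1,\dots,v_k$ of length at most $d$, there are indices $i_1\le\dots\le i_k$ with $v_p\in U_{i_p}$ for all $p$.
\item The number $c(v)$ of sets containing $v$ satisfies
\[
\sum_v\beta(v)c(v)\le(1+\varepsilon)\beta(V),\qquad c(v)\le2+\ln\frac{\beta(V)}{\beta(v)} .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\delta=\varepsilon/(2\ln n)$ and start with the list consisting of $V$ alone. Define $\ell(v)=\sum_{U\ni v}\varphi(|U|)$, summing over the list, and $\Psi=\sum_v\beta(v)e^{\ell(v)}$. Initially $\Psi=e^{1+\varepsilon/2}\beta(V)$.

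Suppose a listed set $U$ has a vertex whose out-ball or in-ball of radius $Jd$ in $G[U]$ contains at most $3|U|/4$ vertices. Split $U$ as in Lemma~\ref{lem:split}; this preserves property~2. By Lemma~\ref{lem:radius} with $\mu(v)=\beta(v)e^{\ell(v)}$, some choice of $j$ does not increase $\Psi$. Allow a factor $1+\varepsilon/(4i^2)$ for rounding in the $i$th split. Then always $\Psi\le e^{1+\varepsilon}\beta(V)$.

Since $c(v)\le\ell(v)$, the second inequality in property~3 follows from $\beta(v)e^{\ell(v)}\le\Psi$. The first follows from Jensen's inequality:
\[
\sum_v\frac{\beta(v)}{\beta(V)}\,\ell(v)\le\ln\frac{\Psi}{\beta(V)}\le1+\varepsilon .
\]
The bound on $c(v)$ also limits the number of splits to a polynomial.

At the end, all balls of radius $Jd$ in each $G[U]$ contain more than $3|U|/4$ vertices. For $u,v\in U$, the out-ball of $u$ thus meets the in-ball of $v$. The diameter is at most $2Jd$.
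\end{proof}

This also improves a tool from the theory of shortest paths. A \emph{$d$-path cover} \cite{hjs} is a digraph made of copies of the vertices and arcs of $G$, to which every path of length at most $d$ lifts. It has \emph{slack} $\lambda$ if its strongly connected components have diameter at most $\lambda d$.

\begin{corollary}\label{cor:cover}
Every digraph as in Theorem~\ref{thm:groups} has a $d$-path cover with slack $O(\varepsilon^{-1}\log n\log\log n)$, at most $(1+\varepsilon)|E|$ arcs, and $O(\log n)$ copies of each vertex. It can be computed in deterministic time polynomial in the input size and $1/\varepsilon$.
\end{corollary}

\begin{proof}
Set isolated vertices aside, so that $n\le2|E|$. If fewer than three vertices remain, the claim is immediate. Apply Theorem~\ref{thm:groups} with $\varepsilon/3$ and $\beta(v)=\max\{1,\deg^+(v)\}$. Make one copy of $v$ for each set containing it. For an arc $u\to v$, join the copy of $u$ in $U_i$ to the first copy of $v$ in a set of index at least $i$, if there is one.

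The strongly connected components are the copies of the $G[U_i]$. By property~2, a path of length at most $d$ lifts if you start at the first copy of its first vertex. Since $c(v)\ge1$ and $\beta(V)\le3|E|$, the number of arcs is at most
\[
\sum_v\deg^+(v)c(v)\le|E|+\sum_v\beta(v)(c(v)-1)\le(1+\varepsilon)|E| .
\]
Finally, $c(v)\le2+\ln(3|E|)=O(\log n)$.
\end{proof}

For $(1+1/\log n)|E|$ arcs, Haeupler, Jiang and Saranurak \cite{hjs} prove slack $O(\log^6n)$, and their overview sketches an existence argument with $O(\log^3n)$. Corollary~\ref{cor:cover} gives $O(\log^2n\log\log n)$. Their size bound, like that of Li's padded decomposition \cite{li}, is on the total. The bound for each vertex is a directed counterpart of the bounded overlap in the sparse covers of Awerbuch and Peleg \cite{ap}. The algorithms of \cite{hjs,li} run in near-linear time, however, and mine is only polynomial.

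\section{Summary}

From a dependency graph and a depth bound, you can compute a link line that works on all admissible platforms and verify it in one pass. Shortest lines correspond exactly to minimum feedback sets. One efficiently computable line is within $O(\log n\log\log n)$ of the individual minimum for every library, and a logarithmic loss is unavoidable. The same construction gives path covers with smaller slack and bounded overlap.

The guarantee concerns link order, for a one-pass linker and uniquely defined symbols, and it relies on the declaration being true. The constants in Section~\ref{sec:build} are large, so for a small project you should use the exact method of Theorem~\ref{thm:exact}. I have not implemented the procedures. A factor $\log\log n$ remains between the upper and lower bounds proved here.

\end{document}
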